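# A short proof of the Strahov–Fyodorov universality theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strahov and Fyodorov expressed averages of products and ratios of characteristic polynomials in unitary ensembles as determinants of three kernels. Using Riemann–Hilbert steepest descent, they found the bulk limits of these kernels with error $O(1/N)$. We prove their theorem, with the same error, from a $2\times2$ linear differential equation and Bessel's inequality. The only asymptotic input is weak convergence of the mean eigenvalue distribution. The potential need not be analytic, and nothing is assumed about the number of cuts or the edges of the spectrum.

## 1. The theorem

Let $V\in C^1(\mathbb R)$ satisfy $V(t)/\log|t|\to+\infty$ as $|t|\to\infty$. Suppose that $V''$ exists and is locally Lipschitz on an open interval $I$. Put $w=e^{-NV}$. Let $\mathbb E$ denote expectation for the probability density proportional to $\prod_{i<j}(t_j-t_i)^2\prod_i w(t_i)$ on $\mathbb R^N$, and let $D(z)=\prod_i(z-t_i)$.

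Let $p_j(t)=t^j/c_j+\cdots$, with $c_j>0$, be the orthonormal polynomials for $w$. Put
$$a_n=\frac{c_n}{c_{n-1}},\qquad r_z(t)=\frac1{z-t},\qquad q_j(z)=\int r_z\,p_j\,w\quad(z\notin\mathbb R).$$
Integrals with no indicated measure are taken over $\mathbb R$ with respect to $dt$. The mean eigenvalue density is $\rho_N=N^{-1}\sum_{j<N}p_j^2w$. We quote one asymptotic fact.

**Global law** ([1, §2.6]; see also [14, §2]). *The energy $\int V\,d\nu-\iint\log|t-u|\,d\nu(t)\,d\nu(u)$ has a unique minimizer $\nu$ among probability measures. It has compact support, and $\rho_N(t)\,dt\to\nu$ weakly.*

On $I$ the measure $\nu$ has a continuous density $\psi$; this is reproved in Step 2 below.

### The kernels

For $f,g\in\{p,q\}$ write $\mathbf f=(f_n,f_{n-1})^T$, and define
$$K_n^{fg}(z,u)=\frac{a_n\det(\mathbf f(z),\mathbf g(u))}{z-u}=K_n^{gf}(u,z).$$
With $\pm$ denoting the sign of $\operatorname{Im}\zeta$, the limiting kernels are
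$$S^{pp}(\zeta,\eta)=\frac{\sin\pi(\zeta-\eta)}{\pi(\zeta-\eta)},\qquad S^{qp}(\zeta,\eta)=S^{pq}(\eta,\zeta)=-\frac{e^{\pm i\pi(\zeta-\eta)}}{\zeta-\eta},$$
$$S^{qq}(\zeta,\eta)=\begin{cases}\mp2\pi i\,\dfrac{e^{\pm i\pi(\zeta-\eta)}}{\zeta-\eta},&\operatorname{Im}\zeta\,\operatorname{Im}\eta<0,\\[1ex]0,&\operatorname{Im}\zeta\,\operatorname{Im}\eta>0.\end{cases}$$

### The averages

Take $\lambda\in\mathbb C^k$, $\lambda'\in\mathbb C^{k'}$, $\epsilon\in(\mathbb C\setminus\mathbb R)^l$ and $\epsilon'\in(\mathbb C\setminus\mathbb R)^{l'}$, where
$$k-l=k'-l'=s,\qquad n=N+s\ge1.$$
Every average with an even number of factors can be written as
$$F=\mathbb E\,\frac{\prod_i D(\lambda_i)\prod_i D(\lambda'_i)}{\prod_j D(\epsilon_j)\prod_j D(\epsilon'_j)}.$$
For distinct points put
$$C(\lambda;\epsilon)=\frac{\prod_{i<j}(\lambda_j-\lambda_i)\prod_{i<j}(\epsilon_i-\epsilon_j)}{\prod_{i,j}(\epsilon_j-\lambda_i)},$$
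$$\mathcal G[K]=\frac{(-1)^{kk'+k+l'}}{C(\lambda;\epsilon)\,C(\lambda';\epsilon')}\det\begin{pmatrix}K^{qq}(\epsilon'_i,\epsilon_j)&K^{qp}(\epsilon'_i,\lambda'_j)\\K^{pq}(\lambda_i,\epsilon_j)&K^{pp}(\lambda_i,\lambda'_j)\end{pmatrix}.$$
At coinciding points $\mathcal G$ is defined by continuity. Finally, let $\Gamma=\prod_{j<n}c_j^2\big/\prod_{j<N}c_j^2$.

**Theorem.** (a) *For every $N$ we have $F=\Gamma\,\mathcal G[K_n]$.*

(b) *Fix $s$ and a compact set $X\subset\{x\in I:\psi(x)>0\}$. Then $\rho_N\to\psi$ uniformly on $X$. For $x\in X$ put*
$$\rho=\rho_N(x),\qquad x_\zeta=x+\frac{\zeta}{N\rho},\qquad\alpha=\frac{V'(x)}{2\rho},\qquad m_p(\zeta)=\frac1{m_q(\zeta)}=e^{NV(x)/2+\alpha\zeta}.$$
*Then*
$$K_n^{fg}(x_\zeta,x_\eta)=N\rho\;m_f(\zeta)\,m_g(\eta)\,\big[S^{fg}(\zeta,\eta)+O(1/N)\big].\tag{1}$$

(c) *If every argument $\zeta$ of $F$ is replaced by $x_\zeta$, the resulting average equals*
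$$\Gamma\,(N\rho)^{s^2}e^{sNV(x)}\,e^{\alpha(\sum\lambda_i+\sum\lambda'_i-\sum\epsilon_j-\sum\epsilon'_j)}\,\big[\mathcal G[S]+O(1/N)\big].\tag{2}$$

*The errors are uniform for $x\in X$, for arguments of type $p$ in compact subsets of $\mathbb C$, and for arguments of type $q$ in compact subsets of $\mathbb C\setminus\mathbb R$. Arguments may coincide.*

### Relation to the statements of Strahov and Fyodorov

With $\gamma_j=-2\pi i/c_j^2$, the kernels of [15] are
$$W_{I,n}=c_{n-1}^2K_n^{pp},\qquad W_{II,n}=K_n^{qp}/\gamma_{n-1},\qquad W_{III,n}=c_{n-1}^2K_n^{qq}/(2\pi i)^2.$$
Their five correlation functions are the following cases, where $2L=K+M$.

| | $\mathcal F_I$ | $\mathcal F_{II}$ | $\mathcal F_{III}$ | $\mathcal F_{IV}$ | $\mathcal F_V$ |
|---|---|---|---|---|---|
| $(k,l)$ | $(K,0)$ | $(K,K)$ | $(0,K)$ | $(L-M,0)$ | $(K,L)$ |
| $(k',l')$ | $(K,0)$ | $(0,0)$ | $(0,K)$ | $(L,M)$ | $(0,M-L)$ |

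Part (a) gives their Propositions 4.1–4.5 and shows that their sums over permutations consist of equal terms. Part (b) gives their Propositions 6.1–6.3, with the same scaling $\rho=\rho_N(x)$ and the same error. Part (c) gives their five Dyson limits. The case $s=0$, $\alpha=0$ is their Theorem 2.1.

Our statement includes three corrections to the formulas in the 2002 preprint of [15].

- The factor $e^{\pm i\pi(\zeta-\eta)}$ is missing from their $\mathbb S_{III}$. It is present in the Gaussian computation of [4].
- Their prefactors sometimes identify $c_{N+j}$ with $c_N$, although the ratio need not tend to $1$. In terms of the kernels $W$, the exact constant is $\gamma_{n-1}^{k+l'}\prod_{j<N}\gamma_j/\prod_{j<n}\gamma_j$ in all five cases.
- Some overall signs differ. For example, the sign of $S^{qp}$ is forced by $\mathbb E[D(z)/D(z)]=1$.

## 2. Earlier proofs and what is new

**The exact formula.** The product case is due to Brézin and Hikami [6]. Baik, Deift and Strahov [3] simplified several proofs in [15], and Borodin and Strahov [4] found the unified form (a). The shortest derivation I know is the Cauchy–Vandermonde method of Kieburg and Guhr [11]. Section 3 follows it, and I claim no novelty there.

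**The asymptotics.** This is the hard part. The proof in [15], written for $V=t^{2m}$, rests on the boundedness of the solution of a deformed Riemann–Hilbert problem (Proposition 5.1 there). That fact is imported from Deift–Zhou analysis [8, 9], which uses a global parametrix, local parametrices at the edges, and small-norm theory. McLaughlin and Miller [13] extended this machinery to potentials with Lipschitz $V''$, under regularity assumptions on $\nu$.

The other approaches known to me give only part of the theorem.

- Pastur and Shcherbina [14] and Levin and Lubinsky [12] obtain the limit of $K^{pp}$.
- Breuer and Strahov [5] give a short argument for balanced ratios and a fixed measure. It takes sine-kernel universality as an input and gives no rate.
- Akemann and Fyodorov [2], following Kanzieper and Freilikher [10], use the differential equation shared by $p_n$ and $q_n$. As they note, their argument is not rigorous. It assumes that the recurrence coefficients converge, and it selects the solution describing $q_n$ by comparison with known asymptotics.

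**What is new.** Section 4 is a complete elementary proof of (b) and (c). It starts from the same differential equation as [2] and uses two observations.

1. The recurrence coefficients need not converge. Only the determinant of the coefficient matrix matters, and it is an explicit integral against $\rho_N$.
2. Bessel's inequality confines $\mathbf q$ to a cone. A solution that stays in this cone must start within $O(1/N)$ of the decaying eigendirection.

The equation and its determinant identity are versions of the classical ladder relations and their sum rule (see [7]), and we derive both. We use no Riemann–Hilbert problem, special function, edge analysis or earlier universality theorem. To my knowledge, the rate $O(1/N)$ for all three kernels is also new under our hypotheses on $V$.

## 3. Proof of the exact formula

The functions $q_j$ satisfy the same three-term recurrence as the $p_j$, except that the expression for $zq_0$ has an extra term $c_0$. The usual Christoffel–Darboux telescoping therefore gives
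$$\begin{aligned}K_n^{pp}(z,u)&=\textstyle\sum_{j<n}p_j(z)p_j(u),\\K_n^{qp}(z,u)&=\textstyle\sum_{j<n}q_j(z)p_j(u)-r_z(u),\\K_n^{qq}(z,u)&=\textstyle\sum_{j<n}q_j(z)q_j(u)-\int r_zr_uw.\end{aligned}\tag{3}$$

Consider the lists of functions
$$(f_j)=(p_0,\dots,p_{n-1},r_{\epsilon_1},\dots,r_{\epsilon_l}),\qquad(g_j)=(p_0,\dots,p_{n-1},r_{\epsilon'_1},\dots,r_{\epsilon'_{l'}}),$$
of lengths $N+k$ and $N+k'$. Put $y=(t_1,\dots,t_N,\lambda)$ and $y'=(t_1,\dots,t_N,\lambda')$. The Cauchy–Vandermonde determinant reads
$$c_0\cdots c_{n-1}\det(f_j(y_i))=C(y;\epsilon)=C(\lambda;\epsilon)\,\frac{\prod_iD(\lambda_i)}{\prod_jD(\epsilon_j)}\prod_{i<j}(t_j-t_i),$$
and likewise for $g$ and $y'$. Moreover,
$$\frac1{N!}\int_{\mathbb R^N}\det(f_j(y_i))\det(g_j(y'_i))\prod_i w(t_i)\,dt_i=(-1)^{kk'}\det\begin{pmatrix}\int g_if_jw&g_i(\lambda'_j)\\f_j(\lambda_i)&0\end{pmatrix}.$$
To check this, Laplace-expand both sides along the rows or columns containing $\lambda$ and $\lambda'$. Corresponding terms agree by Andréief's identity, which is the case $k=k'=0$.

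The normalizing constant of the ensemble is $N!\prod_{j<N}c_j^2$, so the left side equals $C(\lambda;\epsilon)C(\lambda';\epsilon')F/\Gamma$. On the right, the upper left $n\times n$ block is the identity. By (3), its Schur complement is minus the matrix in $\mathcal G[K_n]$, which has size $k+l'$. This proves (a). ∎

## 4. Proof of the asymptotics

We drop the subscript of $K_n$. Integrals containing $V'$ are understood as improper integrals. They converge by integration by parts, since $NV'w=-w'$.

The second line of (3) can be written as
$$a_n\det(\mathbf p(z),\mathbf q(u))=1+(z-u)\sum_{j<n}p_j(z)q_j(u).\tag{4}$$
In particular, $a_n\det(\mathbf p(z),\mathbf q(z))=1$.

### Step 1. The differential equation

Fix $z\notin\mathbb R$ and an arbitrary number $v\in\mathbb C$. Put $\sigma=\operatorname{diag}(1,-1)$ and
$$\varphi_z(t)=\frac{v-V'(t)}{z-t},\qquad A=-\frac v2\,\sigma+a_n\int\varphi_z\begin{pmatrix}-p_np_{n-1}&p_n^2\\-p_{n-1}^2&p_np_{n-1}\end{pmatrix}w.$$
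The matrix $A$ is traceless.

**Lemma 1.** *At the point $z$,*
$$\mathbf p'=N(A+v/2)\,\mathbf p,\qquad\mathbf q'=N(A-v/2)\,\mathbf q,\tag{5}$$
$$\det A=\frac1N\sum_{j<n}\int\varphi_z\,p_j^2\,w-\frac{v^2}4.\tag{6}$$

*Proof.* If $\deg P<n$, then $\int P\,(\mathbf pw)'=-\int P'\,\mathbf p\,w=0$. Integration by parts also gives $\mathbf q'(z)=\int r_z\,(\mathbf pw)'$. Hence, by (3),
$$0=\int K^{pp}(z,\cdot)\,(\mathbf pw)',\qquad\mathbf q'(z)=-\int K^{qp}(z,\cdot)\,(\mathbf pw)'.$$
The entries of $\mathbf p'$ have degree less than $n$. Thus $K^{pp}(z,\cdot)$ reproduces them and $K^{qp}(z,\cdot)$ is orthogonal to them. For both $f=p$ and $f=q$ we obtain
$$\mathbf f'(z)=N\int K^{fp}(z,\cdot)\,V'\,\mathbf p\,w.$$
Substitute $V'(t)=v-(z-t)\varphi_z(t)$. By the definition of $K^{fp}$, the second term contributes $N(A+v\sigma/2)\mathbf f$. By (3), the first contributes $\frac{Nv}2(1-\sigma)\mathbf p$ if $f=p$, and $-\frac{Nv}2(1+\sigma)\mathbf q$ if $f=q$. This proves (5).

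Now apply $(\partial_z-Nv/2)(\partial_u+Nv/2)$ to (4), holding $v$ fixed, and set $u=z$. By (5),
$$N^2\det A=\sum_{j<n}\big(p_jq_j'-p_j'q_j+Nv\,p_jq_j\big)-\frac{N^2v^2}4.$$
Orthogonality gives $P(z)q_j(z)=\int r_zPp_jw$ whenever $\deg P\le j$. Therefore
$$p_jq_j=\int r_zp_j^2w,\qquad(p_jq_j)'=\int r_z\,(p_j^2w)'=2p_j'q_j-N\int r_zV'p_j^2w.$$
So the $j$th summand equals $N\int\varphi_zp_j^2w$, which proves (6). ∎

### Step 2. The size and eigenvalues of $A$

Let $I_0\subset I$ be a compact interval with $X$ in its interior. For $z=\xi+iy$ with $\xi\in I_0$ and $|y|\le1$, choose
$$v=v(z)=V'(\xi)+iyV''(\xi),$$
and write $A(z)$ for the resulting matrix. The definitions also make sense for $y=0$.

*Tails.* For $j\le2N$, the norm of $p_j$ in $L^2[-1,1]$ is at most $e^{O(N)}$. Expanding in Legendre polynomials shows that its coefficients are also at most $e^{O(N)}$. By the growth of $V$, there is then an $R\ge2$ such that
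$$\big(|p_ip_j|+|(p_ip_j)'|\big)\,w\le|t|^{-N}\qquad(|t|\ge R,\ \ i,j\le2N).$$
Enlarge $R$ so that $[1-R,R-1]$ contains $I_0$ and $\operatorname{supp}\nu$. It follows that $a_n=\int t\,p_np_{n-1}w=O(1)$. The region $|t|>R$ contributes $O(2^{-N})$ to $\int\varphi_zp_ip_jw$, as one sees after integrating the term containing $V'$ by parts.

*The region $|t|\le R$.* Here the divided difference $\varphi_\xi(t)$ is bounded and Lipschitz in $\xi$, uniformly in $t$. It also satisfies $\varphi_\xi(t)-V''(\xi)=O(|t-\xi|)$. Hence
$$\varphi_z(t)-\varphi_\xi(t)=iy\,\frac{V''(\xi)-\varphi_\xi(t)}{z-t}=O(|y|).$$
Since $\int|p_ip_j|w\le1$, we conclude that for $x\in X$,
$$A(x)=O(1),\qquad A(z)=A(x)+O(|z-x|+1/N).\tag{7}$$
Also, (6) extends to $z=x$ by continuity.

*The determinant.* Put
$$d(\xi)=\int\varphi_\xi\,d\nu-V'(\xi)^2/4.$$
By (6) and the global law, $\det A(x)\to d(x)$. The convergence is uniform on $X$ because $\varphi_x$ is Lipschitz in $x$.

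We identify $d$ by a standard calculation (compare [14, §2]). Let $G(z)=\int r_z\,d\nu$. The energy is stationary when $\nu$ is moved along the vector fields $\operatorname{Re}r_z$ and $\operatorname{Im}r_z$. Since $(r_z(t)-r_z(u))/(t-u)=r_z(t)r_z(u)$, this gives $G^2=\int V'r_z\,d\nu$, or equivalently
$$(G-v/2)^2=v^2/4-\int\varphi_z\,d\nu.\tag{8}$$
As $y\downarrow0$, the right side tends to $-d(\xi)$ uniformly. By Stieltjes inversion, $\nu$ has the continuous density $\psi=\pi^{-1}\sqrt{\max(d,0)}$ on $I$.

Thus, for large $N$, the real traceless matrix $A(x)$ has eigenvalues $\pm i\kappa$, where
$$\kappa=\kappa_n=\sqrt{\det A(x)}\longrightarrow\pi\psi(x)>0,\qquad\kappa_n-\kappa_N=O(1/N).\tag{9}$$
The last estimate holds because each integral in (6) is $O(1)$.

### Step 3. The vector $\mathbf q(x+i0)$ is almost an eigenvector

Let $\mathbf b_+$ be an eigenvector of $A(x)$ for $i\kappa$, and let $\mathbf b_-=\overline{\mathbf b_+}$. The projection onto $\mathbf b_+$ along $\mathbf b_-$ is $\frac12(1-iA(x)/\kappa)$, which is bounded. Computing its norm by Cramer's rule gives
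$$|\mathbf b_+|^2=O\big(|\det(\mathbf b_+,\mathbf b_-)|\big).\tag{10}$$
So the basis $\mathbf b_+,\mathbf b_-$ has bounded condition number.

Since $\mathbf pw$ is $C^1$, the function $\mathbf q$ extends continuously to the real axis from each side. By the Plemelj formula, its boundary values $\mathbf q_\pm=\mathbf q(x\pm i0)$ satisfy
$$\mathbf q_-=\overline{\mathbf q_+},\qquad\mathbf q_--\mathbf q_+=2\pi i\,w(x)\,\mathbf p(x).\tag{11}$$

**Lemma 2.** *The vector $\mathbf q_+$ is a nonzero multiple of $\mathbf b_++\theta\,\mathbf b_-$, with $\theta=O(1/N)$.*

*Proof.* Consider the real-valued form $H(\mathbf f)=i\det(\mathbf f,\bar{\mathbf f})$. It satisfies
$$H(\beta_+\mathbf b_++\beta_-\mathbf b_-)=\big(|\beta_+|^2-|\beta_-|^2\big)H(\mathbf b_+).$$
The sign of $H(\mathbf b_+)$ does not depend on the choice of eigenvector. Taking $\mathbf b_+=(\kappa-iA(x))\mathbf p(x)$ and using (5), we find
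$$H(\mathbf b_+)=2\kappa\det\big(A(x)\mathbf p(x),\mathbf p(x)\big)=\frac{2\kappa}{Na_n}K^{pp}(x,x)>0.$$
For $z=x+iy$ with $y>0$, the third line of (3) and Bessel's inequality give
$$a_nH(\mathbf q(z))=-2y\,K^{qq}(z,\bar z)=2y\Big(\int|r_z|^2w-\sum_{j<n}|q_j(z)|^2\Big)\ge0.$$
Also $\mathbf q\ne0$, including at the boundary, by (4). So for $0\le y\le1$ the vector $\mathbf q(x+iy)$ is a nonzero multiple of $\mathbf b_++\theta(y)\mathbf b_-$, with $|\theta(y)|\le1$.

By (5), $\partial_y\mathbf q=iN(A-v/2)\mathbf q$. The scalar term does not affect $\theta$. By (7) and (10), the matrix of $iNA(x+iy)$ in the basis $\mathbf b_\pm$ is $\operatorname{diag}(-N\kappa,N\kappa)+O(Ny+1)$. Since $|\theta|\le1$, it follows that
$$\theta'(y)=2N\kappa\,\theta(y)+O(Ny+1).$$
Integrating down from $y=1$ gives
$$\theta(0)=e^{-2N\kappa}\theta(1)+\int_0^1e^{-2N\kappa y}\,O(Ny+1)\,dy=O(1/N).\qquad∎$$

### Step 4. The three kernels

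Rescale $\mathbf b_+$ so that $\mathbf q_+=\mathbf b_++\theta\,\mathbf b_-$. This preserves (10) and $|\theta|$. By (4) and (11),
$$2\pi i\,w(x)=a_n\det(\mathbf q_-,\mathbf q_+)=(1-|\theta|^2)\,a_n\det(\mathbf b_-,\mathbf b_+).\tag{12}$$
Together with (10), this gives $a_n|\mathbf b_+|^2=O(w(x))$.

For the moment, let $\rho$ be any number satisfying
$$\rho=\kappa/\pi+O(1/N),\tag{13}$$
and use it to define $x_\zeta$, $\alpha$ and $m_f$. Let $\zeta$ be bounded and nonreal. On the segment from $x$ to $x_\zeta$ we have $A=A(x)+O(1/N)$ and $v=V'(x)+O(1/N)$. This segment has length $O(1/N)$, so (5) and Gronwall's inequality give
$$\mathbf p(x_\zeta)=e^{\alpha\zeta}\big(e^{\zeta A(x)/\rho}+O(1/N)\big)\mathbf p(x),\qquad\mathbf q(x_\zeta)=e^{-\alpha\zeta}\big(e^{\zeta A(x)/\rho}+O(1/N)\big)\mathbf q_\pm,$$
where $\pm$ is the sign of $\operatorname{Im}\zeta$. By Lemma 2, (11) and (13), these become
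$$\begin{aligned}\mathbf q(x_\zeta)&=e^{-\alpha\zeta}\Big[e^{\pm i\pi\zeta}\,\mathbf b_\pm+O(|\mathbf b_+|/N)\Big],\\\mathbf p(x_\zeta)&=\frac{e^{\alpha\zeta}}{2\pi i\,w(x)}\Big[e^{-i\pi\zeta}\,\mathbf b_--e^{i\pi\zeta}\,\mathbf b_++O(|\mathbf b_+|/N)\Big].\end{aligned}$$
The second formula extends to real $\zeta$ by continuity.

Take determinants of pairs of these vectors, and use (12) and $a_n|\mathbf b_+|^2=O(w(x))$. In all three cases the result is
$$\frac{a_n\det(\mathbf f(x_\zeta),\mathbf g(x_\eta))}{m_f(\zeta)\,m_g(\eta)}=(\zeta-\eta)\,S^{fg}(\zeta,\eta)+O(1/N).$$
The error term is holomorphic and vanishes at $\zeta=\eta$. This is clear for $f=g$, and follows from (4) for $f\ne g$. By the maximum principle, it remains $O(1/N)$ on compact sets after division by $\zeta-\eta$. This proves (1) for every $\rho$ satisfying (13).

Now apply (1) with $n=N$, $\rho=\kappa_N/\pi$, $f=g=p$ and $\zeta=\eta=0$. It says that
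$$\rho_N(x)=\kappa_N/\pi+O(1/N).$$
By (9), $\rho_N\to\psi$ uniformly on $X$, and $\rho=\rho_N(x)$ satisfies (13) for each fixed $s$. This proves (b).

### Step 5. The averages

Insert (1) into (a). The factors $m_f$ come out of the rows and columns and give the two exponentials in (2). The determinant has size $k+l'$, so it contributes $(N\rho)^{k+l'}$. The product $C(\lambda;\epsilon)C(\lambda';\epsilon')$ is translation invariant and homogeneous of degree $s^2-(k+l')$. This proves (2) uniformly on compact sets of configurations with distinct points.

An arbitrary configuration is the centre of a small polydisc with pairwise different radii, on whose distinguished boundary all points are distinct. The average divided by the prefactor in (2) is holomorphic on this polydisc. By Cauchy's formula it converges inside, locally uniformly and with error $O(1/N)$, to the holomorphic extension of $\mathcal G[S]$. This proves (c) and completes the proof of the theorem. ∎

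## 5. Two complements

### Negative moments

In (2) take $k=k'=0$ and $l=l'=K$. Let all $\epsilon'_i\to i\delta/2$ and all $\epsilon_j\to-i\delta/2$, where $\delta>0$. Cauchy's determinant gives
$$\mathcal G[S]=\frac{(2\pi i)^K(-1)^{K(K-1)/2}\,e^{i\pi\sum_j(\epsilon'_j-\epsilon_j)}}{\prod_{i,j}(\epsilon'_i-\epsilon_j)}\longrightarrow\frac{(2\pi)^Ke^{-\pi K\delta}}{\delta^{K^2}}.$$
Hence
$$\mathbb E\,\Big|D\Big(x+\frac{i\delta}{2N\rho}\Big)\Big|^{-2K}=\frac{(2\pi)^Ke^{-KNV(x)}}{c_{N-K}^2\cdots c_{N-1}^2}\Big(\frac{N\rho}\delta\Big)^{K^2}e^{-\pi K\delta}\,\big(1+O(1/N)\big).$$
This is the universal $\delta^{-K^2}$ law of [15, §2.8], with the factor $e^{-\pi K\delta}$ restored.

### Scaling by $\psi(x)$

For $V=t^{2m}$, the paper [15] also quotes the estimate $\rho_N(x)=\psi(x)+O(1/N)$ from Riemann–Hilbert theory. Our proof does not need it. We derive it here because, by (13), it allows the choice $\rho=\psi(x)$ in (1) and (2) with the same error.

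For this potential, $\psi(t)=\pi^{-1}h(t)\sqrt{a^2-t^2}$ on $[-a,a]$, where $h$ is a polynomial of degree $2m-2$ with no real zeros [8, Ch. 6]. Take $v=V'(z)$ in the definition of $\varphi_z$. Then $d$ extends to the polynomial $h(z)^2(a^2-z^2)$. The function
$$E(z)=\int\varphi_z\,\rho_N-\int\varphi_z\,d\nu$$
is a polynomial of degree less than $\deg h$. Its coefficients tend to zero, by the global law and the tail bound. Since $\kappa_N^2=\pi^2\psi(x)^2+E(x)$, it suffices to show that $\|E\|=O(1/N)$ in any fixed norm. For $m=1$ we have $E=0$, so assume $m\ge2$.

Integration by parts in the joint density gives
$$\mathbb E\Big(\sum_ir_z(t_i)\Big)^2=N\,\mathbb E\sum_iV'(t_i)\,r_z(t_i).$$
The eigenvalues form a determinantal projection process, so the variance of $\sum_ir_z(t_i)$ is at most $N\int|r_z|^2\rho_N\le N/(\operatorname{Im}z)^2$. Thus (8) holds for $\rho_N\,dt$ in place of $\nu$, with error $O(1/N)$ locally uniformly off $\mathbb R$. Put $g=G-V'/2$ and $U=\int r_z\rho_N-G$. Subtracting the two versions of (8) gives
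$$2gU+U^2=-E+O(1/N).\tag{14}$$

Let $\mathcal C$ be a union of small disjoint circles around the zeros of $h$, avoiding $\mathbb R$. On $\mathcal C$ we have $g\ne0$ and $U\to0$ uniformly, so (14) gives $U=O(\|E\|+1/N)$ there. Since $(g/h)^2=z^2-a^2$, the function $gU/h$ is holomorphic inside the circles. Therefore (14) yields
$$\oint_{\mathcal C}\frac{z^jE(z)}{h(z)}\,dz=O\big(\|E\|^2+1/N\big)\qquad(0\le j<\deg h).$$
Up to the factor $2\pi i$, these are the first $\deg h$ Laurent coefficients of $E/h$ at infinity, and they determine $E$ linearly. So $\|E\|=O(\|E\|^2+1/N)$. Since $\|E\|\to0$, we conclude that $\|E\|=O(1/N)$. ∎
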